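\documentclass[preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sh}{\mathsf{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Large-$N$ entanglement spectrum and von Neumann entropy for the
Calogero model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reduced density matrices of the Calogero ground state are finite matrices
for a discrete set of couplings, but their size grows with the number $N$ of
particles and their spectra have been obtained only for small $N$. In this
work we determine the large-$N$ von Neumann entropy of $p$ particles for every
repulsive coupling $\nu>1$, for bosons and fermions, and uniformly in
$p\le N/2$. We prove that it equals $\ln\binom Np+N\Phi_\nu(p/N)+o(p)$, and
that the slope of $\Phi_\nu$ at the origin is the entropy of the bulk momentum
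distribution. The same distribution gives the limiting one-particle
entanglement spectrum, and it is explicit at the couplings where the density
matrices are finite. For bosons with $\nu=2$ the one-particle entropy is
$\ln(2N)+\gamma_E-1+o(1)$.
\end{abstract}

\maketitle

\section{Introduction}

Solvable models supply much of what is known with certainty about the
entanglement of identical particles with continuous coordinates. Even for
them, the wave function is only a first step. The entropy depends on the
spectrum of the $p$-particle reduced density matrix ($p$-RDM), and that
spectrum is seldom available when the number of particles is large.

For the trapped Calogero model \cite{Calogero,Sutherland}, with interaction
strength $\nu(\nu-1)$, Osenda, Pont, Okopi\'nska and Serra \cite{OPOS} showed
that the bosonic $p$-RDM is a finite matrix when $\nu$ is even. They obtained
the one-particle entropy for up to five bosons, and for two fermions with odd
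$\nu$. They left open whether it approaches a limit as $N$ grows, and observed
that its maximum seems to stay in the range $4\le\nu\le8$. Other studies deal
with two particles in higher dimensions or with a regularized interaction
\cite{Garagiola,Pont}, and with strong coupling at fixed $N$ \cite{Koscik}.

At integer couplings the polynomial part of the wave function is that of a
Laughlin state, so the exact rank of the $p$-RDM is the subject of the rank
saturation conjecture \cite{Garjani}. This was recently settled through a
theorem of Raicu, Sam, Weyman and Yang \cite{RSWY,Gangl}. The rank is
$\binom{p+\nu(N-p)}{p}$ for $p\le N/2$. It bounds the entropy from above, as
Katsura and Hatsuda found on a ring \cite{Katsura}, but it does not determine
the entropy and it gives no information at other couplings.

On the other hand, there are general proposals for the large-$N$ behavior.
Zozulya, Haque and Schoutens suggested that the entropy of $p\ll N$ fermions is
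$\ln\binom Np$ plus a term independent of $N$ \cite{Zozulya,Haque}.
Bosonization and numerical work on lattice fermions support this form, and led
to a scaling ansatz in which the correction is extensive and described by a
shape function \cite{Barghathi,Radhakrishnan}. We know of no proof of these
forms for the Calogero model.

In this work we prove both forms for the trapped model, for all real $\nu>1$
and both statistics, and we identify the correction for $p\ll N$. The main step
is to show that when a small fraction of the particles is removed, the
positions of the others reveal where the missing ones were. As a result,
coherence over long distances does not contribute to the entropy, which can be
computed from local data. At the couplings of Ref.~\cite{OPOS} we obtain
explicit formulas, and we find that the maximum of the entropy moves to
arbitrarily strong coupling as $N$ grows.

\section{The model}\label{smodel}

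The Hamiltonian is
\begin{equation}
H=\frac12\sum_{i=1}^N\left(-\partial_i^2+\omega^2x_i^2\right)
+\nu(\nu-1)\sum_{i<j}\frac1{(x_i-x_j)^2},
\end{equation}
with $\nu>1$ fixed. Its ground state \cite{Sutherland} has energy
$\omega N(1+(N-1)\nu)/2$ and wave function
\begin{equation}
\Psi\propto\epsilon(x)\prod_{i<j}|x_i-x_j|^\nu\prod_ie^{-\omega x_i^2/2},
\end{equation}
where $\epsilon=1$ for bosons and
$\epsilon=\prod_{i<j}\operatorname{sign}(x_i-x_j)$ for fermions. Let
$\rho^{(p)}$ be the $p$-RDM, with unit trace. For a positive operator we write
$S(\gamma)=-\Tr\gamma\ln\gamma$, and we put $S_{N,p}=S(\rho^{(p)})=S_{N,N-p}$.
The symbol $\Sh$ denotes Shannon entropy. All logarithms are natural.

A dilation does not change the entanglement, so we choose $\omega=\nu/2N$. Then
$|\Psi|^2$ is the Gaussian $\beta$-ensemble with $\beta=2\nu$, and $\E$, $\Prob$
and $\|\cdot\|_q$ refer to this distribution. The asymptotic density is
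\begin{equation}
\sigma(x)=\frac1{2\pi}\sqrt{4-x^2/N^2},\qquad |x|\le2N,
\end{equation}
and we write $\sigma_\tau=\sigma(N\tau)$.

Our result is the following. For each $\nu>1$ and each statistics there are a
continuous function $\Phi_\nu$ on $[0,1/2]$ and a probability density $f_\nu$
on the line such that, as $N\to\infty$,
\begin{equation}\label{emain}
S_{N,p}=\ln\binom Np+N\,\Phi_\nu(p/N)+o(p)\qquad
\text{uniformly in }1\le p\le N/2 .
\end{equation}
Moreover $\Phi_\nu(\alpha)/\alpha\to c_\nu$ as $\alpha\to0$, where
\begin{equation}\label{ec}
c_\nu=-\int f_\nu(\kappa)\ln f_\nu(\kappa)\,d\kappa
\end{equation}
is finite. In particular, $S_{N,p}=\ln\binom Np+pc_\nu+o(1)$ for fixed $p$. The
eigenvalues $\lambda_k$ of the 1-RDM satisfy
\begin{equation}\label{espec}
\frac1N\sum_k\phi(N\lambda_k)\longrightarrow\int\phi(f_\nu(\kappa))\,d\kappa
\end{equation}
for every Lipschitz function $\phi$ with $\phi(0)=0$. The function $f_\nu$ is
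the bulk momentum distribution, with momentum measured in units of $2\pi$ times
the local density. It is defined in equation~(\ref{eg}) below.

\subsection{Known results on the particle positions}

Let $F(\zeta)=\sum_j(\zeta-x_j)^{-1}$,
$m(\zeta)=\int\sigma(x)(\zeta-x)^{-1}dx$ and $\tilde F=F-m$. Bourgade, Mody and
Pain (\cite{BMP}, Theorem 1.1 and Remark 1.3) proved that
\begin{equation}\label{elocal}
\|\tilde F(t+iy)\|_q\le C\sqrt q/y\qquad(q\ge1,\ |t|\le2N,\ 0<y\le cN).
\end{equation}
Let $n(J)$ be the number of particles in $J$, and let
$I_\infty=\{|x|>2N\}$. For intervals $J\subset[-2N,2N]$ we have
\begin{equation}\label{ecount}
\|n(J)\|_q\le C(|J|+\sqrt q),\qquad \E\,n(I_\infty)\le C\sqrt N .
\end{equation}
The first bound follows from equation~(\ref{elocal}), since
$n(J)\le2|J|\,|\im F(t+i|J|)|$ when $t$ is the center of $J$. The second is a
weak form of the rigidity estimate of Ref.~\cite{BMP}.

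If $t/N\to\tau\in(-2,2)$, the configuration seen from $t$ converges in law to
the stationary Sine$_\beta$ process with intensity $\sigma_\tau$ \cite{VV}. For
this process the number of points in a bounded interval is a function of the
points outside it \cite{CN,DHLM}. Assiotis and Suzuki \cite{AS} proved that it
is also tail trivial: an event that is determined by the outside of every
bounded interval has probability zero or one.

\subsection{Energy and entropy}\label{senergy}

The intervals $[jr,(j+1)r)\cap[-2N,2N]$ will be called $r$-cells. Together with
$I_\infty$ they form a partition $\mathcal P_r$ of the line. In a cell we
measure kinetic energy with the Neumann Laplacian. In $I_\infty$ we use the
Neumann operator $K_\infty=-d^2/dx^2+x^2/N^2$. The interaction is positive and
the ground-state energy is $O(N)$, so
\begin{equation}\label{eenergy}
\text{the mean energies of the sets in $\mathcal P_r$ add up to at most }CN.
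\end{equation}

Consider a state in the Fock space of a cell of length at most $L$, with
$L\ge1$. Let $E$ be the expectation of its particle number plus its kinetic
energy. Comparison with the ideal gas at temperature $1/\lambda$ gives
\begin{equation}\label{egibbs}
S\le\lambda E+CL/\sqrt\lambda,\qquad 0<\lambda\le1 .
\end{equation}
For a single particle the same comparison gives $S\le C_L+\ln(1+E)$. In
$I_\infty$ we have $\Tr e^{-K_\infty/N}\le CN^2$, so a single particle has
$S\le E/N+C\ln N$.

We also use the continuity bounds of Winter \cite{Winter}. Two states of energy
at most $E$, at trace distance at most $\delta$, have entropies that differ by
at most $2\delta S_{\max}(E/\delta)+\ln2$, where $S_{\max}$ is the largest
entropy at the given energy. By equation~(\ref{egibbs}),
\begin{equation}\label{ewinter}
|S-S'|\le2\lambda E+C\delta L/\sqrt\lambda+\ln2 .
\end{equation}
Winter also shows that $S(A)$ and the conditional entropy $S(A|R)$ are
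uniformly continuous on states with bounded energy in $A$, whatever the system
$R$ is.

Equation~(\ref{egibbs}) makes the entropies uniformly integrable when the mean
energy is bounded. Hence, if random states of bounded mean energy converge in
law in trace norm, their mean entropies converge. The same holds for
one-particle operators of bounded trace. We will apply this to a cell chosen
uniformly at random, whose mean energy is bounded by equation~(\ref{eenergy})
and whose position $\tau$ becomes uniform on $(-2,2)$.

\section{Local structure of the ground state}\label{slocal}

Let $I$ be a bounded interval, and fix $n(I)$ and the positions of the
particles outside $I$. As a function of the remaining coordinates, $\Psi$ is
proportional to the normalized vector
\begin{equation}\label{epsi}
\psi_I\propto\epsilon(x)\prod_{i<j}|x_i-x_j|^\nu\prod_ie^{\nu u(x_i)},\qquad
u(s)=\sum_{x_j\notin I}\ln|s-x_j|-\frac{s^2}{4N}.
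\end{equation}
We regard $\psi_I$ as a random vector in the Fock space of $I$. Its one-body
density matrix, with trace $n(I)$, is denoted by $\gamma(\psi_I)$. Integrating
first over the particles in $I$ shows that $\Gamma_{N,I}=\E\gamma(\psi_I)$ is
the restriction of $N\rho^{(1)}$ to $I$.

Let $I$ have fixed length and center $t$, with $t/N\to\tau\in(-2,2)$. We first
show that $\psi_I$ depends little on distant particles. For large $M$, put
$\eta=\sqrt M$ and
\[
u_M(s)=\sum_{x_j\notin I,\ |x_j-t|\le M}\ln\frac{|s-x_j|}{|s+i\eta-x_j|}.
\]
Since $\re m(s+i\eta)=s/2N+O(\eta/N)$, we have for $s\in I$
\begin{align}\label{efield}
u'(s)-u_M'(s)={}&\sum_{|x_j-t|>M}\frac{\eta^2}{(s-x_j)|s+i\eta-x_j|^2}
-\sum_{x_j\in I}\re\frac1{s+i\eta-x_j}\nonumber\\
&+\re\tilde F(s+i\eta)+O(\eta/N).
\end{align}
By equations~(\ref{elocal}) and (\ref{ecount}), the three random terms have mean
absolute values $O(\eta^2/M^2)$, $O(\eta^{-2})$ and $O(\eta^{-1})$. Thus the
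oscillation of $u-u_M$ on $I$ has mean $O(M^{-1/2})$ for large $N$.

A change in $u$ with oscillation $\delta$ changes $\psi_I$ by at most
$Cn(I)\delta$ in norm. Therefore the vector $\psi_I^M$, built with $u_M$ in
place of $u$, satisfies
\begin{equation}\label{emarkov}
\lim_{M\to\infty}\limsup_{N\to\infty}\E\|\psi_I-\psi_I^M\|^2=0 .
\end{equation}
Note that $\psi_I^M$ depends only on $n(I)$ and on the particles outside $I$
within distance $M$ of $t$.

The vector $\psi_I^M$ is an almost surely continuous function of the
configuration. After translation by $t$, it therefore converges in law to the
same function of Sine$_\beta$. By equation~(\ref{emarkov}) these limits form a
Cauchy sequence in probability as $M\to\infty$. Their limit $\psi_I^\infty$
depends only on $n(I)$ and the outside points, and $\psi_I$ converges in law to
$\psi_I^\infty$ jointly with the configuration.

At finite $N$, $|\psi_I|^2$ is the conditional law of the particles in $I$.
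This identity passes to the limit when tested against bounded continuous local
functions. Hence $\psi_I^\infty$ is $\epsilon(x)$ times the square root of the
conditional density of Sine$_\beta$ in $I$.

Since $n(I)$ has bounded moments, $\Gamma_{N,I}$ converges in trace norm to
$\Gamma_I=\E\gamma(\psi_I^\infty)$. These operators are positive, compatible
under restriction and translation invariant, and
$\Tr\Gamma_I=\sigma_\tau|I|$. By the Bochner--Schwartz theorem and a dilation,
their kernel is
\begin{equation}\label{eg}
\sigma_\tau\,g\big(\sigma_\tau(x-y)\big),\qquad
g(r)=\int e^{2\pi i\kappa r}\mu(d\kappa),
\end{equation}
where $\mu$ is a probability measure that does not depend on $\tau$. Its
variance is finite, by equation~(\ref{eenergy}) and Fatou's lemma. We show in
Section~\ref{sdilute} that $\mu$ has a density, which we call $f_\nu$.

Finally, let $B\subset I$ be an interval and let $P_B$ be the projection on
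$L^2(B)$. Then $P_B\gamma(\psi_I^\infty)P_B$ is the conditional expectation of
$\gamma(\psi_B^\infty)$ given the points outside $I$. Number rigidity, tail
triviality and the backward martingale theorem give
\begin{equation}\label{etail}
\E\big\|P_B\gamma(\psi_I^\infty)P_B-\Gamma_B\big\|_{\rm tr}\longrightarrow0
\qquad\text{as }I\uparrow\mathbb R .
\end{equation}

\section{Localization of the missing particles}\label{sholes}

We call the particles $1,\dots,p$ selected, and put $\alpha=p/N$. Given the
unordered configuration, they form a uniformly random subset. Let $Y$ be the
positions of the other particles, and let $Z^{(r)}$ list the numbers of
selected particles in the sets of $\mathcal P_r$. In this section we prove that
there is $\delta>0$ such that, for all sufficiently large $\ell$,
\begin{equation}\label{eholes}
\Sh(Z^{(\ell)}|Y)\le Cp\,\ell^{-\delta}\qquad\text{whenever }N/p\ge\ell^2 .
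\end{equation}
A missing particle leaves a logarithmic dip in a suitable linear statistic. As
in the theory of number rigidity \cite{GP,CN}, we compare this signal with the
natural fluctuations. Here the location is unknown, so we need a tail bound
with the sharp constant.

\subsection{Fluctuations of the logarithmic potential}

Fix $0<\theta<1/4$. For large $R\le N^{1-\theta}$ put $\eta=\sqrt R$ and
$\Lambda=\ln(R/\eta)=\ln\eta$, and define
\[
\varphi_t(x)=\frac12\ln\frac{(x-t)^2+R^2}{(x-t)^2+\eta^2},\qquad
X_t=\sum_j\varphi_t(x_j)-\int\varphi_t\,\sigma .
\]
We claim that, for fixed $0<a\le1$,
\begin{equation}\label{egauss}
\Prob(|X_t|\ge a\Lambda)\le C\eta^{-\nu a^2}\qquad\text{if }
\sigma(t)\ge R^{-\theta/10}.
\end{equation}

The proof uses the loop equations, as in Refs.~\cite{Johansson,BMP}. For a
smooth bounded function $V$ let
$\mathcal DV=\sum_j[V'(x_j)+V(x_j)\partial_j\ln|\Psi|^2]$. Integration by parts
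gives $\E[G\,\mathcal DV]=-\E\sum_jV(x_j)\partial_jG$. For
$v_\zeta(x)=(\zeta-x)^{-1}$ a direct calculation gives
\[
\mathcal Dv_\zeta=\nu(F^2-\zeta F/N+1)+(\nu-1)F'
=\nu(b\tilde F+\tilde F^2)+(\nu-1)F' .
\]
Here $b=2m-\zeta/N$, and we used $m^2-\zeta m/N+1=0$.

Put $\zeta=t+iy$. Since $X_t=-\im\int_\eta^R\tilde F\,dy$, we obtain
$X_t=\mathcal DV+Q$, with
\[
V=-\im\int_\eta^R\frac{v_\zeta}{\nu b}\,dy,\qquad
Q=\im\int_\eta^R\frac{\tilde F^2+(1-1/\nu)F'}{b}\,dy .
\]
Write $\sigma=\sigma(t)$. From $b^2=\zeta^2/N^2-4$ we get
$b=-2\pi i\sigma\,[1+O(y/N\sigma^2)]$, and the relative error is
$O(R^{-4\theta/5})$. Also $|m'|=|m/Nb|\le C/N\sigma$. Cauchy's formula and
equation~(\ref{elocal}) give $\|\tilde F'\|_q\le C\sqrt q/y^2$. Using
$|v_\zeta|\le1/y$ and $|\int_\eta^R\re v_\zeta\,dy|\le\pi/2$, we find
\begin{equation}\label{eVQ}
|V|\le\frac{1+O(R^{-4\theta/5})}{4\nu\sigma},\qquad
\|Q\|_q\le\frac C\sigma\left(\frac q\eta+\frac R{N\sigma}\right)
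\le CqR^{-\theta/2}.
\end{equation}

Next, with $w=x-t$,
\[
|\varphi_t'(x)|=\frac{|w|(R^2-\eta^2)}{(w^2+\eta^2)(w^2+R^2)}
\le\frac2\pi\int_\eta^R\frac{dy}{w^2+y^2}
+\frac{2\eta}{w^2+\eta^2}+\frac{2R}{w^2+R^2}.
\]
For $|w|<\eta$ or $|w|>R$ the last two terms suffice. In between, the left side
is at most $1/|w|$, and the integral is at least
$\pi/2|w|-1/R-\eta/w^2$.

Now $\sum_jy/[(x_j-t)^2+y^2]=-\im F(\zeta)$, which equals
$\pi\sigma[1+O(R^{-4\theta/5})]-\im\tilde F(\zeta)$. Summing the last
inequality over the particles, we get
\[
\sum_j|V(x_j)\varphi_t'(x_j)|\le s^2+W,\qquad s^2=\frac\Lambda{2\nu}+C,
\qquad\|W\|_q\le CqR^{-\theta/2}.
\]

Let $M_k=\E X_t^{2k}$. Integration by parts with $G=X_t^{2k-1}$ and H\"older's
inequality give
\[
M_k\le(2k-1)s^2M_{k-1}+\|Q\|_{2k}M_k^{1-1/2k}+2k\|W\|_kM_k^{1-1/k}.
\]
Take $k_0=\lfloor a^2\Lambda^2/2s^2\rfloor=\nu a^2\Lambda+O(1)$. For $k\le k_0$
and large $R$ we have $\|Q\|_{2k}+2k\|W\|_k\le1/2k_0$. So either $M_k\le1$ or
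$(1-1/2k_0)M_k\le(2k-1)s^2M_{k-1}$. By induction,
\[
M_{k_0}\le2(2k_0-1)!!\,s^{2k_0}\le3(2k_0s^2/e)^{k_0}.
\]
Markov's inequality bounds the probability in equation~(\ref{egauss}) by
$3e^{-k_0}$, which proves the claim.

\subsection{Recovering the positions scale by scale}

Because $\nu>1$, we can choose $a<1$ with $\nu a^2>1$, and then $\theta$ so
small that
\begin{equation}\label{etheta}
\tfrac12(1-\theta)(1+\nu a^2)>1+2\theta .
\end{equation}
Put $r_0=\ell$ and $r_{j+1}=r_j\lfloor r_j^\theta\rfloor$, and let $J$ be the
first index with $r_J^{1+2\theta}\ge1/\alpha$. The partitions
$\mathcal P_{r_j}$ are nested, and $\alpha r_j\le r_j^{-\theta/2}$ for
$j\le J$. We will guess $Z^{(r_J)}$ from $Y$, and each earlier $Z^{(r_j)}$ from
$Y$ and $Z^{(r_{j+1})}$.

Fix $r=r_j$ and take $R=r^{1-\theta}$. If $j=J$, every set of $\mathcal P_r$ is
a candidate. If $j<J$, the candidates are those whose parent in
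$\mathcal P_{r_{j+1}}$ contains a selected particle. In both cases there are at
most $Cpr^{2\theta}$ candidates.

Call a cell regular if $\sigma\ge R^{-\theta/10}$ on it. In each regular cell
choose a grid such that every point of the cell is within $\eta$ of a grid
point. There are at most $CN/\eta$ grid points in all. The quantity
\[
X_t^Y=X_t-\sum_{i\le p}\varphi_t(x_i)
\]
is a function of $Y$. We guess $\hat Z_B=1$ if $B$ is a regular candidate and
$X_t^Y\le-a\Lambda-1$ at one of its grid points, and $\hat Z_B=0$ otherwise.
There are four contributions to $\E\sum_B|Z_B-\hat Z_B|$.

(i) Selected particles may lie outside the regular cells. They are then in
$I_\infty$ or within $CNR^{-\theta/5}+r$ of $\pm2N$. By
equation~(\ref{ecount}), their mean number is at most
$Cp(R^{-\theta/5}+r/N+N^{-1/2})$.

(ii) A cell may contain several selected particles. This contributes at most
$\sum_B\E Z_B(Z_B-1)\le C\alpha^2Nr\le Cpr^{-\theta/2}$.

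(iii) A selected particle at $x$ in a regular cell may be missed. At a grid
point $t$ of that cell with $|t-x|\le\eta$ we have $\varphi_t(x)\ge\Lambda-1$.
Since $\varphi_t\ge0$, a miss requires $X_t\ge(1-a)\Lambda/2$. By the
Cauchy--Schwarz inequality, the mean number of misses is at most
\[
\alpha\sum_t\E\big[n([t-\eta,t+\eta]);\ X_t\ge(1-a)\Lambda/2\big]
\le Cp\,\eta^{-\nu(1-a)^2/8}.
\]

(iv) A regular cell $B$ with $Z_B=0$ may have $\hat Z_B=1$. Suppose first that
\[
\sum_{i\le p}\min\{1,R^2/\operatorname{dist}(x_i,B)^2\}\ge1 .
\]
The number of such cells is at most $C\sum_{i\le p}\min\{1,R^2/d_i^2\}$, where
$d_i$ is the distance from $x_i$ to $r\mathbb Z$. By equation~(\ref{ecount}),
its mean is at most $Cp(R/r+N^{-1/2})$.

In the remaining cells $\sum_{i\le p}\varphi_t(x_i)\le1$, because
$\varphi_t(x)\le R^2/2(x-t)^2$. An error then requires $X_t\le-a\Lambda$ at a
grid point. For $j=J$, the mean number of such points is at most
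\[
CN\eta^{-1-\nu a^2}\le Cp\,r^{1+2\theta}\eta^{-1-\nu a^2}.
\]
For $j<J$, the parent $B'$ contains a selected particle with conditional
probability at most $\alpha n(B')$. H\"older's inequality then gives the bound
$C_q\,p\,r^{1+\theta}\eta^{-1-\nu a^2(1-1/q)}$. By equation~(\ref{etheta}), both
bounds are $p$ times a negative power of $r$ if $q$ is fixed and large.

Altogether, $\E\sum_B|Z_B-\hat Z_B|\le Cpr^{-\delta_1}$ for some $\delta_1>0$.
The difference $Z-\hat Z$ vanishes outside the candidates. Compare its
conditional law with the product law proportional to
$\prod_Br^{-|Z_B-\hat Z_B|}$ on the candidates. This bounds its conditional
entropy by
\[
Cpr^{-\delta_1}\ln r+Cpr^{2\theta-1}\le Cpr^{-\delta}.
\]
The chain rule, summed over $j\le J$ with $r_{j+1}\ge2r_j$, proves
equation~(\ref{eholes}).

\section{The entropy of the $p$-RDM for $p\ll N$}\label{sdilute}

Consider any sequence of pairs $(N,p)$ with $\alpha=p/N\to0$, and put
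\[
\Sigma_{N,p}=\frac1p\left[S_{N,p}-\ln\binom Np\right].
\]
Let $G_a$ be the operator with kernel $g(x-y)$ on $[0,a]$, and define
\begin{equation}\label{ecl}
c^{(\ell)}=\frac1\ell\int_{-2}^2S(G_{\ell\sigma_\tau})\,d\tau .
\end{equation}
We will show that, for every sufficiently large $\ell$,
\begin{equation}\label{esandwich}
c^{(\ell)}-C\ell^{-\delta}\le\liminf\Sigma_{N,p}
\le\limsup\Sigma_{N,p}\le c^{(\ell)} .
\end{equation}

\subsection{The upper bound}

Let $T$ be the one-particle operator equal to $\Gamma_{N,B}/N$ on each
$\ell$-cell $B$ and to $N^{-4}e^{-K_\infty/N}$ on $I_\infty$. Then
$\Tr T\le1+C/N^2$ and $\|T\|\le C_\ell/N$. Let $\Pi$ project on the symmetric or
antisymmetric subspace of $p$ particles. Positivity of the relative entropy
gives
\[
S_{N,p}\le-p\Tr\rho^{(1)}\ln T+\ln\Tr\Pi T^{\otimes p}.
\]
We expand $\Pi$ in permutations and bound the contribution of a cycle of length
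$k$ by $\|T\|^{k-1}\Tr T$. This gives
\[
\Tr\Pi T^{\otimes p}\le\frac1{p!}\prod_{j=0}^{p-1}(\Tr T+j\|T\|)
\le\frac{e^{C_\ell p^2/N}}{p!}.
\]
Equations~(\ref{ecount}) and (\ref{eenergy}) control the contribution of
$I_\infty$, so that
\[
-\Tr\rho^{(1)}\ln T\le\ln N+\frac1N\sum_BS(\Gamma_{N,B})+o(1).
\]
By Sections~\ref{senergy} and \ref{slocal}, $N^{-1}\sum_BS(\Gamma_{N,B})$ tends
to $c^{(\ell)}$. Since $\ln\binom Np=p\ln N-\ln p!+O(p^2/N)$, the upper bound
follows.

\subsection{The lower bound}

Let $\tilde\rho$ be obtained from $\rho^{(p)}$ by deleting the matrix elements
between different values of $Z=Z^{(\ell)}$. The total state is pure, so
$S(\tilde\rho)$ equals the joint entropy of $Z$ and the unselected particles,
while $S_{N,p}$ equals the entropy of the latter alone. The difference is thus a
conditional entropy of $Z$, an identity familiar from the study of decoherence
\cite{Coles}. Measuring $Y$ can only increase it. By equation~(\ref{eholes}),
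\begin{equation}\label{edephase}
S(\tilde\rho)-S_{N,p}\le\Sh(Z|Y)\le Cp\,\ell^{-\delta}.
\end{equation}

Take a multiple $L$ of $\ell$. Let $n=(n_I)$ and $z=(z_I)$ count all the
particles and the selected ones in the sets $I\in\mathcal P_L$. Given $n$, the
wave function is a pure state of a tensor product with one factor for each $I$.
The law of $z$ given $n$ is $\prod_I\binom{n_I}{z_I}/\binom Np$.

Given also $z$, let $A_I$ be the system formed by $z_I$ of the particles in
$I$, with the coherences between different occupations of the $\ell$-cells
deleted. The matrix $\tilde\rho$ is block diagonal in $z$, and each block is a
mixture over $n$ of states of $\bigotimes_IA_I$. Concavity, the inequality
$\Sh(z)\ge\Sh(z|n)$ and the chain rule give
\begin{equation}\label{echain}
S(\tilde\rho)\ge\ln\binom Np+\sum_I\E\,T_I,\qquad
T_I=S(A_I|A_{<I})-\ln\binom{n_I}{z_I},
\end{equation}
for any fixed ordering of $\mathcal P_L$.

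Let $a_I$ denote one particle of $I$, dephased in the same way, and put
$D_I=S(a_I)+\ln n_I$. Here all states are conditioned on $n$, and empty cells
are omitted. Dephasing each particle separately can only increase the entropy,
so subadditivity gives $S(A_I)\le z_IS(a_I)$. Therefore $T_I\ge-z_ID_I$.

By Section~\ref{senergy} and equation~(\ref{ecount}), the term $I_\infty$ in
equation~(\ref{echain}) is at least $-C\alpha\sqrt N\ln N=-o(p)$. The same
estimates give $\sum_I\E\,n_ID_I^2\le C_LN$ for the sum over the cells.

The buffer of a cell $I$ consists of the other cells within distance $M$ of it.
Let $R_I$ be the system of all particles outside $I$ and its buffer, and let
$n_I^+$ count the particles in $I$ and its buffer. Put
$U_I=S(a_I|R_I)-\ln n_I$, so that $|U_I|\le D_I$.

Call $I$ isolated if $z_I=1$ and its buffer contains no selected particle. In
that case $A_{<I}$ is obtained from $R_I$ by a quantum channel, so
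$T_I\ge U_I$. In all cases,
\[
T_I\ge z_IU_I-2z_ID_I\,\mathbf1_{\{I\text{ not isolated}\}} .
\]
Given $n$, the mean of $z_I$ is $\alpha n_I$, and the mean of
$z_I\mathbf1_{\{I\text{ not isolated}\}}$ is at most
$\alpha n_I\min\{1,\alpha n_I^+\}$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eU}
\sum_I\E\,T_I\ge\alpha\sum_I\E\,n_IU_I-C_{L,M}\,p\sqrt\alpha-o(p).
\end{equation}

To estimate $U_I$, we measure the positions in the buffer. By concavity of the
conditional entropy, this can only lower the mean of $S(a_I|R_I)$. The
resulting pure state of $I$ and $R_I$ has the form $\psi_I\,\chi$, where $\chi$
is a normalized function of the coordinates in $R_I$. Let $\mathcal I_I$ be the
mutual information of $a_I$ and $R_I$ in this state. The state of $a_I$ is an
average of the dephased matrices $\gamma(\psi_I)/n_I$. Concavity then gives
\begin{equation}\label{eUI}
\E\,n_IU_I\ge\sum_{B\subset I}\E\,S\big(P_B\gamma(\psi_I)P_B\big)
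-\E\,n_I\mathcal I_I ,
\end{equation}
where $B$ runs over the $\ell$-cells in $I$.

By equation~(\ref{emarkov}), $\psi_I\chi$ is close in mean square to
$\psi_I^M\chi$. The latter is a product state, because $\psi_I^M$ does not
depend on the coordinates in $R_I$. Hence the joint state of $a_I$ and $R_I$ is
close to the product of its marginals. By Winter's continuity bound,
$\mathcal I_I$ is small in probability as long as the energy $e$ of $a_I$ is
bounded. Large energies contribute little, because
$\mathcal I_I\le2S(a_I)\le C_L+2\ln(1+e)$ and $\sum_I\E\,n_Ie\le CN$. Thus
\[
\lim_{M\to\infty}\limsup_{N\to\infty}\frac1N\sum_I\E\,n_I\mathcal I_I=0 .
\]

The functional $S(\gamma)$ is lower semicontinuous in trace norm and is at
least $-(\Tr\gamma)^2$. Since the particle numbers have bounded moments, Fatou's
lemma applies to equation~(\ref{eUI}). Collecting the estimates, we obtain
\[
\liminf\Sigma_{N,p}\ge\frac1L\int_{-2}^2d\tau\sum_{B\subset[0,L)}
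\E\,S\big(P_B\gamma(\psi^\infty_{[0,L)})P_B\big)-C\ell^{-\delta},
\]
where the Sine$_\beta$ process has intensity $\sigma_\tau$.

Now let $L\to\infty$ with $\ell$ fixed. All but a vanishing fraction of the
cells $B$ are far from the ends of $[0,L)$. By equation~(\ref{etail}) and
Fatou's lemma, the lower limit of the first term is at least $c^{(\ell)}$. This
proves equation~(\ref{esandwich}).

\subsection{The constant and the entanglement spectrum}

Let $h$ denote differential entropy, with $h(\mu)=-\infty$ if $\mu$ has no
density. Let $f^a$ be the convolution of $\mu$ with the Fej\'er kernel
$\sin^2(\pi a\kappa)/(\pi^2a\kappa^2)$. In the basis
$a^{-1/2}e^{2\pi i(k+\vartheta)x/a}$, $k\in\mathbb Z$, the diagonal elements of
$G_a$ are $f^a((k+\vartheta)/a)$. Keeping only the diagonal increases the
entropy. Averaging over $\vartheta\in[0,1]$ therefore gives
$S(G_a)/a\le h(f^a)$.

As $a\to\infty$, $f^a$ converges weakly to $\mu$, and
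$\int|\kappa|^{1/2}f^a\,d\kappa\le C(1+a^{-1/2})$. We write $h$ in terms of the
relative entropy with respect to the Cauchy law, which is nonnegative and lower
semicontinuous. It follows that $h(f^a)\le C\ln(2+1/a)$ and
$\limsup_{a\to\infty}h(f^a)\le h(\mu)$. Since $\int_{-2}^2\sigma_\tau d\tau=1$,
equation~(\ref{ecl}) gives $\limsup_{\ell\to\infty}c^{(\ell)}\le h(\mu)$.

Equation~(\ref{esandwich}), applied with two different values of $\ell$, shows
that $c^{(\ell)}$ is bounded below. Hence $\mu$ has a density $f_\nu$, and its
entropy $c_\nu$ is finite.

For the converse inequality, take an orthonormal eigenbasis $\xi_j$ of $G_a$.
The eigenvalues are $\int|\hat\xi_j|^2f_\nu\,d\kappa$, and
$\sum_j|\hat\xi_j|^2=a$. Jensen's inequality gives $S(G_a)\ge ac_\nu$. Thus
$c^{(\ell)}\to c_\nu$, and
\begin{equation}\label{edilute}
S_{N,p}=\ln\binom Np+p\,c_\nu+o(p)\qquad\text{whenever }p/N\to0 .
\end{equation}

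For $p=1$, the left side of equation~(\ref{edephase}) is the relative entropy
of $\rho^{(1)}$ with respect to $\tilde\rho$. Pinsker's inequality gives
$\|\rho^{(1)}-\tilde\rho\|_{\rm tr}\le C\ell^{-\delta/2}$. By Lidskii's
inequality, the same quantity bounds the sum of the absolute differences of the
ordered eigenvalues. Up to an error $O(\ell^{-\delta/2})+o(1)$, the left side of
equation~(\ref{espec}) is therefore
\[
\frac1N\sum_B\Tr\phi(\Gamma_{N,B})\longrightarrow
\frac1\ell\int_{-2}^2\Tr\phi(G_{\ell\sigma_\tau})\,d\tau .
\]
The Szeg\H{o} theorem for convolution operators \cite{GS} states that
$a^{-1}\Tr\phi(G_a)\to\int\phi(f_\nu)\,d\kappa$. It extends from bounded to
integrable symbols by truncation and Lidskii's inequality. Letting
$\ell\to\infty$ proves equation~(\ref{espec}).

\section{The entropy of the $p$-RDM for $p$ proportional to $N$}

Now let $p/N\to\alpha\in(0,1)$. We use $n$, $z$ and $A_I$ as above, but with no
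dephasing inside the $L$-cells. Conditioning on $z$ and $n$ changes the mean
entropy of the selected particles by at most $\Sh(z)+\Sh(n)$. Counting the
possible values of $z$ and $n$ bounds this by $CN(\ln L)/L$.

Let $\Omega_I^n$ be the state of all the particles in $I$, given $n$. For a
cell put $\Omega_I=\E|\psi_I\rangle\langle\psi_I|$, and let $S_k(\psi)$ be the
entropy of $k$ particles in the state $\psi$. The state given $n$ is pure.
Monotonicity of the relative entropy under partial traces therefore gives, for
fixed $n$ and $z$,
\begin{align*}
0&\le\sum_IS(A_I)-S\Big(\bigotimes_IA_I\Big)\le\sum_IS(\Omega_I^n),\\
0&\le S(A_I)-\E[S_{z_I}(\psi_I)\,|\,n,z]\le S(\Omega_I^n).
\end{align*}
The second line applies to the cells, and compares the Holevo quantities of the
ensemble of vectors $\psi_I$ before and after the partial trace. By concavity
$\E S(\Omega_I^n)\le S(\Omega_I)$, and $I_\infty$ contributes $O(\sqrt N\ln N)$
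as before. Hence
\begin{equation}\label{eblocks}
\Big|S_{N,p}-\sum_I\E\,S_{z_I}(\psi_I)\Big|
\le2\sum_IS(\Omega_I)+CN\frac{\ln L}L+o(N).
\end{equation}
Given $n_I$, the variable $z_I$ is independent of $\psi_I$ and tends to a
binomial variable with parameters $n_I$ and $\alpha$. By
Sections~\ref{senergy} and \ref{slocal}, $N^{-1}\sum_I\E S_{z_I}(\psi_I)$ has a
limit for every $L$.

It remains to show that $S(\Omega_I)$ is small compared with $L$. Let $I$ have
center $t$, with $t/N$ in a compact subset of $(-2,2)$, and write
$s=t+(L/2)\cos\vartheta$. For $x_j\notin I$ define $q_j\in(-1,1)$ by
$q_j+1/q_j=4(x_j-t)/L$. Then
\[
\ln|s-x_j|=\text{const}-2\sum_{k\ge1}\frac{q_j^k}k\cos k\vartheta,\qquad
|q_j|\le\frac L{2|x_j-t|}.
\]
This gives an expansion $u=\sum_{k\ge0}u_k\cos k\vartheta$ of the function in
equation~(\ref{epsi}). The trap contributes only to $k\le2$, and its
contribution to $u_2$ is $O(L^2/N)$.

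The means of $n(I)$, $\sum_jq_j^2$ and $|u'(t)|$ are at most $CL$. For the last
one, use equation~(\ref{efield}) with $\eta=1$, keeping all outside particles
in the first sum. So, for large $N$, with probability at least $1-CL^{-1/2}$
these three quantities are at most $L^2$ and no outside particle is within
$L^{-1/2}$ of $I$. The latter condition uses the convergence to a stationary
process.

On this event $|q_j|\le1-cL^{-3/4}$, so
$|u_k|\le2L^2(1-cL^{-3/4})^{k-2}$ for $k\ge2$. The bound on $u'(t)$ then gives
$|u_1|\le L^4$. For large $L$ we also have $\sum_{k>L^{4/5}}|u_k|\le L^{-4}$.

Record $n(I)$ and the coefficients $u_k$, $1\le k\le L^{4/5}$, to accuracy
$L^{-5}$. This divides the event into at most $\exp(CL^{4/5}\ln L)$ classes,
and within each class $\psi_I$ varies by at most $CL^{-2}$ in norm. Let the
complement of the event be one more class. In every class, replace $\psi_I$ by
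one representative whose energy does not exceed the class average.

The resulting mixed state has entropy at most $CL^{4/5}\ln L$. Its trace
distance from $\Omega_I$ is at most $CL^{-1/2}$, and its energy is no larger.
We apply equation~(\ref{ewinter}) with $\lambda=L^{-1/3}$, and use
equation~(\ref{egibbs}) for an arbitrarily small fraction of cells near the
edges. Together with equation~(\ref{eenergy}), this gives
\[
\limsup_{N\to\infty}\frac1N\sum_IS(\Omega_I)\le CL^{-1/5}\ln L .
\]

Letting $L\to\infty$ in equation~(\ref{eblocks}), we conclude that $S_{N,p}/N$
converges to a limit $s_\nu(\alpha)$. Strong subadditivity makes $S_{N,p}$
concave in $p$, so $s_\nu$ is concave and hence continuous on $(0,1)$. Define
\[
\Phi_\nu(\alpha)=s_\nu(\alpha)+\alpha\ln\alpha+(1-\alpha)\ln(1-\alpha),
\qquad\Phi_\nu(0)=0 .
\]
Given $\alpha_k\to0$, choose $N_k$ so large that
$\Sigma_{N_k,\lfloor\alpha_kN_k\rfloor}$ is within $1/k$ of
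$\Phi_\nu(\alpha_k)/\alpha_k$. Equation~(\ref{edilute}) then shows that
$\Phi_\nu(\alpha)/\alpha\to c_\nu$.

Finally, every sequence with $N\to\infty$ and $1\le p\le N/2$ has a subsequence
along which $p/N$ converges. Equation~(\ref{emain}) holds along it, whether the
limit is zero or positive. This proves equation~(\ref{emain}) with the stated
uniformity.

\section{The boson and fermion models with finite density matrices}

Let $\nu$ be even for bosons or odd for fermions. The kernel of the 1-RDM is
then proportional to $e^{-\omega(x^2+y^2)/2}$ times the average of
$\prod_j(x-x_j)^\nu(y-x_j)^\nu$ in the ensemble of $N-1$ particles.

Desrosiers and Liu \cite{DL} obtained the bulk limit of such weighted averages.
For $2\nu$ factors with arguments $s_1,\dots,s_{2\nu}$, in units of the mean
spacing, the limit is a constant times
\[
e^{-i\pi\sum_js_j}\,{}_1F_1^{(\nu)}(1;2;2\pi is_1,\dots,2\pi is_{2\nu}).
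\]
Here ${}_1F_1^{(\nu)}$ is the hypergeometric series in Jack polynomials, and
the expression is invariant under a common translation of the $s_j$ \cite{DL}.

We take $\nu$ of the arguments equal to $r$ and the others equal to zero. Trace
norm convergence implies almost everywhere convergence of the kernels along a
subsequence, so this limit is proportional to $g(r)$. The constant is fixed by
$g(0)=1$. The Selberg-type integral for ${}_1F_1^{(\nu)}$ (\cite{Forrester},
Chapter 13) now shows that $f_\nu$ is the density of
\begin{equation}\label{ejacobi}
\kappa=\sum_{j=1}^\nu\Big(v_j-\frac12\Big),\qquad
P(v)\propto\prod_{j=1}^\nu[v_j(1-v_j)]^{1/\nu-1}\prod_{i<j}|v_i-v_j|^{2/\nu},
\end{equation}
with $0<v_j<1$. This is the momentum distribution known for the ring
\cite{Forrester92,Ha}. Thus the matrices of Ref.~\cite{OPOS}, whose size grows
with $N$, have asymptotics given by an integral in $\nu$ variables.

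For $\nu=2$, put $2v_{1,2}-1=\cos(\vartheta\pm\vartheta')$. Then
$\kappa=\cos\vartheta\cos\vartheta'$, with weight
$|\sin\vartheta\sin\vartheta'|$. So $\kappa$ is a product of two independent
uniform variables on $[-1,1]$, and we recover Sutherland's distribution
\cite{Sutherland2}, $f_2(\kappa)=\frac12\ln(1/|\kappa|)$ for $|\kappa|<1$.
Equations~(\ref{ec}) and (\ref{espec}) give
\begin{equation}\label{enu2}
c_2=\ln2+\gamma_E-1\approx0.2704,\qquad
\lambda_k=\frac1{2N}\left[\ln\frac{2N}k+o(1)\right].
\end{equation}
Here $\gamma_E$ is Euler's constant, the eigenvalues are in decreasing order,
and $k/2N$ tends to a point of $(0,1)$.

For large integer $\nu$ we use the tridiagonal model of Killip and Nenciu
\cite{KN}. Taking its trace shows that $\kappa$ has the law of
\[
-\frac14\sum_{k=0}^{\nu-1}a_{2k}(a_{2k-1}+a_{2k+1}),
\qquad a_{-1}=a_{2\nu-1}=-1 .
\]
The other $a_j$ are independent. The variable $(1-a_{2k})/2$ has the beta law
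with parameters $(1-k/\nu,1-k/\nu)$, and $(1-a_{2k+1})/2$ has the beta law with
parameters $(1-k/\nu,1-(k+1)/\nu)$. The terms of the sum are centered and
uncorrelated, so the variance is at most $\nu/4$. Comparison with a Gaussian
gives $c_\nu\le\frac12\ln\nu+C$.

For the lower bound we condition on the variables of odd index. The entropy
power inequality \cite{CT} gives
\[
c_\nu\ge\frac12\,\E\ln\Big[\frac1{16}\sum_{1\le k\le\nu/2}
(a_{2k-1}+a_{2k+1})^2e^{2h(a_{2k})}\Big].
\]
For $\nu\ge8$ all the beta parameters in this sum lie in $[1/4,1]$, so the
densities are uniformly bounded in $L^{5/4}$. Hence $h(a_{2k})$ and
$\E\ln|a_{2k-1}+a_{2k+1}|$ are uniformly bounded below. Concavity of the
logarithm gives $c_\nu\ge\frac12\ln\nu-C$. At these couplings, therefore,
\begin{equation}\label{elarge}
c_\nu=\tfrac12\ln\nu+O(1).
\end{equation}

\section{Discussion and Conclusions}

Our results answer the large-$N$ questions raised in Ref.~\cite{OPOS}. The
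one-particle entropy does not approach a limit, but grows as $\ln N+c_\nu$. Its
maximum does not stay in a fixed range of couplings. Indeed, by
equation~(\ref{elarge}), for any $\nu_0$ there is an even $\nu>\nu_0$ whose
bosonic entropy exceeds that of every even coupling up to $\nu_0$ once $N$ is
large. The position of the maximum seen for $N\le5$ is thus a few-particle
effect.

At integer couplings, the exact rank gives the bound
$\ln\binom Np+p\ln\nu+o(p)$ for $p\ll N$. Equation~(\ref{elarge}) shows that at
strong coupling the true correction is about half as large. Our constant also
differs from the value $1-1/\nu$ implied by the expression for the ring in
Refs.~\cite{Katsura,Haque}, which is $1/2$ for $\nu=2$. Our proof concerns the
trap. On the ring, however, the eigenvalues of the 1-RDM are the momentum
occupations, so Sutherland's distribution points to the value in
equation~(\ref{enu2}) there as well.

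The repulsion enters in an essential way through equation~(\ref{etheta}). A
fluctuation imitates a missing particle with probability at most about
$\eta^{-\nu}$, and there are about $\eta$ places in a window where this can
happen. For $\nu\le1$ this comparison fails, and our argument does not cover
that range. We have not obtained a rate of convergence in
equation~(\ref{emain}), an explicit form of $f_\nu$ at other couplings than
those of equation~(\ref{ejacobi}), or a formula for $\Phi_\nu$ beyond its slope
at the origin.

\end{document}
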